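# Regular maps with prescribed valency, face length and Petrie length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let 3 ≤ k ≤ l ≤ m and 1/k + 1/l < 1/2. We prove that, outside a list of seven triples, there is a finite regular map with valency k, face length l and Petrie length m. Six of the seven triples are known to be impossible. The existence problem is therefore settled for every triple except (3,9,11).

## 1. Introduction

A finite regular map corresponds to a finite group H generated by involutions x₁, x₂, x₃, z with x₁x₂x₃ = 1. The orders of x₁z, x₂z, x₃z are its valency, face length and Petrie length. We call this triple its *type*, and write it as (k,l,m) or (n₁,n₂,n₃). All entries are assumed to be at least 3.

A triple is *realizable* if it is the type of a finite regular map. Equivalently, Coxeter's group

$$G^{k,l,m}=\langle x_1,x_2,x_3,z\mid x_i^2,\ x_1x_2x_3,\ z^2,\ (x_1z)^k,\ (x_2z)^l,\ (x_3z)^m\rangle$$

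has a finite quotient in which the three products have orders exactly k, l, m. Realizability does not depend on the order of the entries.

**Previous results.** Suppose k ≤ l ≤ m. If 1/k + 1/l ≥ 1/2, the answer is classical [6]. The realizable triples are (3,3,4), (3,4,6), (3,5,5), (3,5,10), and (3,6,m) and (4,4,m) with m even. In the hyperbolic case the following was known.

- Two of the three parameters can be prescribed [14, 20], even on a non-orientable surface [12].
- The diagonal triples (k,k,k) were realized by Archdeacon, Conder and Širáň [2] for even k, and by Fraser, Jeans and Širáň [8] for odd k ≥ 5.
- Many small triples are treated in [5, 6]. For any single triple, the PSL₂ and PGL₂ quotients can be computed [16].
- Edjvet and Juhász [7] and Havas and Holt [9] determined which groups G^{k,l,m} are finite, apart from G^{3,7,19}. This does not supply finite quotients of the infinite ones.

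General theorems also reach parts of the range. Primitive divisors [19] apply when m is large in terms of k and l. Metric small cancellation [21], together with [1], applies when l and m are both large. I know of no earlier proof that only finitely many hyperbolic triples fail, and of no explicit list.

**Theorem.** Let 3 ≤ k ≤ l ≤ m and 1/k + 1/l < 1/2. Then (k,l,m) is realizable unless it is one of

$$(3,7,7),\ (3,7,10),\ (3,7,11),\ (3,7,17),\ (3,8,9),\ (4,5,7),\ (3,9,11).$$

The first six are not realizable, because their presentations are known to collapse: the products do not have the stated orders even in G^{k,l,m}. See [5], and [4] for (3,7,17). **I do not decide the triple (3,9,11).**

If (k,k,m) is realizable, intersect the kernel of the finite quotient with its image under the automorphism exchanging x₁ and x₂. This gives a self-dual map of the same type. So the theorem also determines all pairs (valency, Petrie length) of finite self-dual regular maps.

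**Method.** The idea of [8] is to express the required relation as the vanishing of an algebraic integer, show that this integer is not a unit, and reduce modulo a prime dividing its norm. Coverings then supply multiples. Sections 2 and 4 adapt this idea to the integer

$$2+2\cos(2\pi/k)+2\cos(2\pi/l)+2\cos(2\pi/m).$$

This handles the families that small cancellation does not reach. The other triples are handled by a five-dimensional representation (Section 3) and by walls in the style of Wise [21] (Sections 5 and 6). The only numerical inputs are the listed norms and six real numbers with their continued fractions.

## 2. Coverings and norms

**Lemma 1.** If H has type (k,l,d) and |H| > 2d(d+1), then (k,l,ad) is realizable for every a ≥ 1.

*Proof.* Let Δ be the full triangle group obtained by omitting the relator (x₃z)^d. Write H = Δ/K, so that K is the fundamental group of the surface Σ of the map. If d is even, we may assume that Σ is orientable, because the orientable double cover has the same type.

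The element (x₃z)^d of K is represented by a Petrie curve c, which joins the midpoints of successive edges of a Petrie polygon. We claim that [c] ≠ 0 in H₁(Σ;ℚ).

There are |H|/2d > d+1 Petrie curves. They meet only at midpoints of edges, where two strands cross. The curve c is simple, since otherwise x₁ would lie in its stabilizer ⟨x₃,z⟩, giving |H| = 2d. It meets at most d other Petrie curves, so some Petrie curve c′ is disjoint from it.

Suppose [c] = 0. If d is odd, pass to the orientable double cover. The preimages of the one-sided curves c and c′ are connected, and are rationally null-homologous by transfer. In either case we obtain two disjoint separating Petrie curves on an orientable regular map.

The glide reflection along each curve exchanges its two sides, so each curve bisects the area. This is impossible, since one side of one curve lies strictly inside a side of the other. The claim follows.

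Let L be the abelianization of K modulo torsion. The image of (x₃z)^d in L is b times a primitive vector, for some b ≥ 1. The preimage K′ of abL is characteristic and of finite index in K. The group Δ/K′ has type (k,l,ad). ∎

Put ωₙ = 2cos(2π/n), and let Ψₙ be its minimal polynomial. Call a prime p *admissible for n* if p ∤ n or p = n. In the first case, the roots of Ψₙ in characteristic p have the form ζ + ζ⁻¹ with ζ of order n. In the second case the only root is 2.

For k ∈ {3,4}, define

$$t=-2-\omega_k-\omega_l,\qquad N(k,l,d)=\left|\mathrm{Norm}_{\mathbb Q(t)/\mathbb Q}\,\Psi_d(t)\right|.$$

**Lemma 2.** Suppose max(k,l,d) ≥ 7, and some prime p dividing N(k,l,d) is admissible for k, l and d. Then (k,l,m) is realizable for every multiple m of d.

*Proof.* Write (n₁,n₂,n₃) = (k,l,d). Reduce modulo a prime ideal above p containing Ψ_d(t). This gives roots wᵢ of Ψ_{nᵢ} in an algebraic closure F of 𝔽ₚ, with w₁ + w₂ + w₃ = −2.

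If p is odd, choose c ∈ F³ with cᵢ² = (wᵢ+2)/4, so that cᵀc = 1. In SO₃(F) ≅ PGL₂(F), put

$$x_i=2e_ie_i^T-I,\qquad z=2cc^T-I.$$

Then xᵢz has trace 1 + wᵢ, so it has order nᵢ if p ∤ nᵢ. If p = nᵢ, it is unipotent. It is not the identity, since z = xᵢ would force wⱼ = −2 for j ≠ i. So it again has order nᵢ.

If p = 2, take

$$x_i=\begin{pmatrix}1&w_i\\0&1\end{pmatrix},\qquad z=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$

Then xᵢz has trace wᵢ and order nᵢ.

Apply Dickson's classification to the resulting finite subgroup H of PGL₂(F).

- H fixes no point of the projective line. For odd p, a point stabilizer contains no Klein four-group. For p = 2, its involutions commute.
- H is not dihedral, since some xᵢ would then be central.
- H is not A₄, S₄ or A₅, since it has an element of order at least 7.

Hence H is PSL₂(q) or PGL₂(q), with q ≥ 7 and d ≤ q+1. Thus |H| ≥ q(q²−1)/2 > 2(q+1)(q+2), and Lemma 1 applies. ∎

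We also need the following examples.

**(E1)** The icosahedron has type (3,5,10) and group order 120. For even n ≥ 4 there are torus maps of types (3,6,n) and (4,4,n), with group orders 3n² and 4n² [6].

**(E2)** Let the dihedral group of order 2n act on 𝔽₂ⁿ/⟨(1,…,1)⟩, with coordinates indexed by ℤ/n. In the semidirect product take x₁ = e₀, x₂: i ↦ −i and z: i ↦ 1−i. This gives type (4,n,n) and order n2ⁿ.

**(E3)** In S₅, the elements x₁ = (34), x₃ = (12), z = (23)(45) give type (4,5,6) and order 120.

**(E4)** In GL₂(ℤ/9)/{±I}, take

$$x_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad x_2=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad z=\begin{pmatrix}-1&1\\0&1\end{pmatrix}.$$

This gives type (3,9,12). The group contains PSL₂(ℤ/9), whose order 324 exceeds 2·12·13.

## 3. All entries at least 5

**Proposition 3.** If n₁, n₂, n₃ ≥ 5, then (n₁,n₂,n₃) is realizable.

*Proof.* Put λᵢ = cos²(π/nᵢ) and μᵢ = cos²(2π/nᵢ). These are distinct numbers in (0,1). We first find a singular complex 3×3 matrix M such that deleting row and column i leaves a matrix with eigenvalues λᵢ, μᵢ.

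The three trace conditions determine the diagonal of M. The three determinant conditions then prescribe the products

$$p_1=M_{23}M_{32},\qquad p_2=M_{13}M_{31},\qquad p_3=M_{12}M_{21}.$$

Set M₁₂ = M₂₃ = 1, M₂₁ = p₃, M₃₂ = p₁, M₃₁ = s and M₁₃ = s′. Subject to ss′ = p₂, we have det M = C + s + p₁p₃s′ for a constant C. If p₁p₂p₃ ≠ 0, solve s² + Cs + p₁p₂p₃ = 0 and put s′ = p₂/s. Otherwise renumber so that p₂ = 0, and take s′ = 0 and s = −C.

Write M = AB, with A of size 3×2 and B of size 2×3. The 5×5 matrix

$$E=\begin{pmatrix}A\\ I_2\end{pmatrix}\begin{pmatrix}B& I_2-BA\end{pmatrix}$$

is an idempotent of rank 2 with upper left block M. Let Eᵢ be the coordinate projection onto the coordinates {1,2,3}∖{i}. Put xᵢ = I − 2Eᵢ and z = I − 2E. These are involutions, and x₁x₂x₃ = I.

For λ ∈ {λᵢ, μᵢ}, choose v ≠ 0 with Eᵢv = v and EᵢEv = λv. Since λ ≠ 0, 1, the vectors v and Ev are independent. On their span, xᵢz has determinant 1 and trace 4λ − 2. Also, xᵢz fixes the non-zero space ker E ∩ ker Eᵢ.

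So xᵢz has the five distinct eigenvalues 1, ζ^{±1}, ζ^{±2}, where ζ = e^{2π√−1/nᵢ}. Its order is therefore nᵢ. Finitely generated linear groups are residually finite (Mal'cev), so some finite quotient preserves these orders. ∎

## 4. Five arithmetic families

In this section (k,l) is one of the following pairs.

| (k,l) | minimal polynomial of t |
|---|---|
| (3,7) | X³ + 2X² − X − 1 |
| (3,8) | X² + 2X − 1 |
| (3,9) | X³ + 3X² − 3 |
| (3,10), (4,5) | X² + 3X + 1 |

For odd m, define U₁ = 1, U₃ = X + 1 and U_{m+2} = XU_m − U_{m−2}. Then

$$U_m(\gamma+\gamma^{-1})=\gamma^{-(m-1)/2}(1+\gamma+\dots+\gamma^{m-1}).\tag{1}$$

Let ν_m be the absolute value of the norm of U_m(t). The recurrence gives these values.

| m | (3,7) | (3,8) | (3,9) | (3,10), (4,5) |
|---|---|---|---|---|
| 3 | 1 | 2 | 1 | 1 |
| 5 | 1 | 1 | 1 | 4 |
| 7 | 1 | 7 | 8 | 1 |
| 9 | 8 | 2 | 19 | 19 |
| 11 | 1 | 23 | 1 | 11 |
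| 13 | 13 | 25 | 53 | 79 |
| 15 | 29 | 62 | 179 | 116 |
| 17 | 1 | 137 | 17 | 271 |
| 19 | 113 | 113 | 37 | 761 |
| 21 | 43 | 574 | 1016 | 631 |
| 23 | 139 | 47 | 919 | 4049 |
| 25 | 449 | 1999 | 4049 | 404 |
| 27 | 8 | 1726 | 2071 | 18449 |
| 29 | 1217 | 5743 | 12007 | 17051 |
| 31 | 743 | 10601 | 59023 | 71549 |

**Lemma 4.** We have ν_m > 1 for every odd m ≥ 33.

*Proof.* In each case t = −τ − τ⁻¹ with 1.635 < τ < 2.16. Hence

$$|U_m(t)|=\frac{\tau^{m/2}+\tau^{-m/2}}{\tau^{1/2}+\tau^{-1/2}}>\frac{e^{0.245m}}{2.2}.$$

The other one or two conjugates of t have the form 2cos 2πθ. At such a conjugate,

$$|U_m|=\left|\frac{\sin\pi m\theta}{\sin\pi\theta}\right|\ge2\|m\theta\|,$$

where ‖·‖ is the distance to the nearest integer. Writing P(m) = ∏_θ 2‖mθ‖, we get

$$\nu_m\ge e^{0.245m}P(m)/2.2.\tag{2}$$

The next table gives each θ with error less than 10⁻¹⁶. For each bound M it also gives the largest continued-fraction denominator of θ not exceeding M. This denominator minimizes ‖mθ‖ over 1 ≤ m ≤ M.

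| (k,l) | θ | M = 37 | 67 | 200 | 5·10⁶ |
|---|---|---|---|---|---|
| (3,7) | 0.2947494581866604 | 17 | 17 | 95 | 3655318 |
| (3,7) | 0.1843367748021959 | 27 | 38 | 179 | 1908100 |
| (3,8) | 0.2167976225258279 | 23 | 60 | 143 | 3710156 |
| (3,9) | 0.3676368367220610 | 19 | 49 | 68 | 2947765 |
| (3,9) | 0.1775436922721425 | 17 | 62 | 107 | 1907660 |
| (3,10), (4,5) | 0.2805837689842042 | 25 | 57 | 139 | 2048276 |

Evaluating at these denominators shows that, for m up to the four bounds, P(m) exceeds

$$9\cdot10^{-4},\qquad 2\cdot10^{-4},\qquad 10^{-6},\qquad 10^{-18}$$

respectively. So (2) gives ν_m > 1 on the ranges 33–37, 39–67, 69–200 and 201–5·10⁶.

For larger m we use Laurent, Mignotte and Nesterenko [13, Théorème 3]. Let α be algebraic, of modulus 1 and not a root of unity. Let b₁, b₂ be positive integers, let D = [ℚ(α):ℚ]/2, and let h be the absolute logarithmic height. Put

$$a=\max\{20,\ 10.98|\log\alpha|+Dh(\alpha)\},$$

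$$B=\max\Big\{17,\ \tfrac{\sqrt D}{10},\ D\log\Big(\tfrac{b_1}{2a}+\tfrac{b_2}{68.9}\Big)+2.35D+5.03\Big\}.$$

Then log|b₁iπ − b₂ log α| ≥ −8.87aB².

Take α = e^{2πiθ}, which is a conjugate of −τ. Take b₂ = m, and let b₁ be twice the integer nearest to mθ. Then D ≤ 3, Dh(α) = ½ log τ < 0.39, |log α| < 2.32 and b₁ ≤ 0.74m. So a ≤ 26 and B ≤ 3 log m + 2. The linear form has modulus 2π‖mθ‖, and (2) gives

$$\log\nu_m\ge0.245m-\log(2.2\pi^2)-462(3\log m+2)^2.$$

The right side is positive for m ≥ 5·10⁶. ∎

**Lemma 5.** Let m be odd with ν_m > 1. Assume 3 ∤ m for the pair (3,8), and 5 ∤ m for the pairs (3,10) and (4,5). Then (k,l,am) is realizable for all a ≥ 1.

*Proof.* Reduce modulo a prime ideal containing U_m(t), of residue characteristic p, and write t = γ + γ⁻¹. By (1), either γ has order d > 1 dividing m, or γ = 1 and d := p divides m. In both cases d is odd, p is admissible for d, and p divides N(k,l,d).

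It remains to exclude the primes that are not admissible for k or l. Reducing the minimal polynomial of t gives the order of γ at each of them:

- for (3,7) there are no such primes;
- for (3,8) and p = 2, the order is 3;
- for (3,9) and p = 3, it is 4;
- for (3,10) or (4,5) and p = 2, it is 5;
- for (3,10) and p = 5, it is 6.

None of these orders divides m. For the pair (4,5) we also have d ≥ 7, because ν₃ = 1 and 5 ∤ m. So Lemma 2 applies. ∎

**Proposition 6.** The Theorem holds for these five pairs (k,l).

*Proof.* The second column below contains every m not covered by Lemmas 4 and 5 and the table of ν_m. The next two columns give further values d all of whose multiples are realizable. The last column lists what remains.

| (k,l) | m still to treat | d by Lemma 2, with N(k,l,d) | d by Lemma 1 | remaining m |
|---|---|---|---|---|
| (3,7) | 2ᵃ·{1,3,5,7,11,17} | 8 (7), 12 (13), 14 (13), 20 (41), 22 (43), 34 (239) | none | 1–7, 10, 11, 17 |
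| (3,8) | 2ᵃ3ᵇ·{1,5} | 8 (7), 10 (9), 15 (31), 27 (863) | 6 (E1) | 1–5, 9 |
| (3,9) | 2ᵃ·{1,3,5,11} | 10 (19), 16 (17), 22 (199) | 12 (E4) | 1–6, 8, 11 |
| (3,10) | 2ᵃ·{1,3,7}, multiples of 5 | 8 (9), 14 (29) | 5, 6 (E1) | 1–4, 7 |
| (4,5) | 2ᵃ·{1,3,7}, multiples of 5 | 8 (9), 14 (29) | 5 (E2), 6 (E3) | 1–4, 7 |

The remaining values with m ≥ l give exactly the seven triples in the Theorem. ∎

## 5. Walls, and the case k = 4

Write G = G^{n₁,n₂,n₃}. Let V be the Klein four-group on x₁, x₂, x₃, and let Dᵢ be the dihedral group of order 2nᵢ on xᵢ, z. If these groups embed in G and G is residually finite, then the triple is realizable.

### A polygonal complex

Take three triangles vecᵢ sharing the side ve. Assign the groups V, ⟨z⟩, Dᵢ to the vertices v, e, cᵢ. Assign ⟨xᵢ⟩ to the side vcᵢ, ⟨z⟩ to the side ecᵢ, and the trivial group to the other cells. This simple complex of groups has direct limit G.

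Make the i-th triangle Euclidean, with angle π/2 at e and αᵢ/2 at cᵢ. The links in the local developments are:

- at cᵢ, a circle of length nᵢαᵢ;
- at e, three arcs of length π with common endpoints;
- at v, the graph K₄, whose three perfect matchings have edge lengths π − αᵢ.

So the link condition holds if

$$n_i\alpha_i\ge2\pi\ \text{ for all } i,\qquad \alpha_1+\alpha_2+\alpha_3\le\pi.\tag{3}$$

Non-positively curved complexes of groups are developable [3, II.12.28]. Thus, under (3), V and the Dᵢ embed in G, and G acts properly and cocompactly on a CAT(0) complex X whose faces are nᵢ-gons.

In particular, the local groups embed whenever Σ1/nᵢ ≤ 1/2. If Σ1/nᵢ < 1/2, we may instead use small hyperbolic triangles with angle π/nᵢ at cᵢ. Then X is CAT(−1), and G is word-hyperbolic.

### Walls

Let a group act properly and cocompactly on a simply connected polygonal complex. Cut every edge at its midpoint into two half-edges. To each n-gonal face assign, invariantly, an integer p with 0 < p < n−2.

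For every path of p consecutive edges of the face, draw a *chord* joining the midpoints of the two half-edges that adjoin the path in that face. The path is the chord's *positive side*. The edges containing its endpoints are its *end edges*. The other n−p−2 edges form its *negative side*. Each half-edge of a face meets exactly one chord of that face.

A *wall* is a class of chords under the equivalence relation generated by sharing an endpoint. The half-edges met by a wall form a mod 2 cocycle, hence a coboundary. So a wall partitions the vertices into two sets, and it separates two vertices exactly when a path between them crosses it an odd number of times.

Each half-edge belongs to just one wall. Hence there are finitely many orbits of walls, and each wall's stabilizer acts cocompactly on it.

**Criterion.** Suppose the group is word-hyperbolic, the walls are quasiconvex, and the number of walls separating two vertices tends to infinity with their distance. Then the group is residually finite.

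Indeed, it acts properly and cocompactly on the dual CAT(0) cube complex [18, 10]. By Agol's theorem [1, Theorem 1.1] it is virtually special, and so residually finite.

**Proposition 7.** Let l ≤ m, with either l ≥ 8, or l ∈ {6,7} and m ≥ 12. Then (4,l,m) is realizable.

*Proof.* The triples (4,8,8) and (4,6,12) follow from (4,4,8) and (4,4,6) by (E1) and Lemma 1. In all other cases Σ1/nᵢ < 1/2, so G is hyperbolic.

Put jᵢ = ⌊nᵢ/2⌋ and αᵢ = π/jᵢ. Then (3) holds, and we give X this CAT(0) metric. Take p = jᵢ − 1 in the faces of the i-th kind.

Join the centre of a face to the midpoints of the end edges of a chord. The sector containing the positive side has angle π, and is half of a regular Euclidean 2jᵢ-gon. So the chord can be drawn as a straight segment that misses the centre and is perpendicular to both end edges. Reduced paths in a wall are then local geodesics, so each wall is a convex tree.

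A geodesic that contains a segment of a wall stays in that wall, and never reaches a vertex. Therefore a geodesic between two vertices meets each wall at most once, and crosses it there.

Any two of the vertices and edge midpoints of a face are separated by a chord of that face. So the components of the complement of all the walls have uniformly bounded diameter. Hence the number of walls separating two vertices grows at least linearly with their distance, and the Criterion applies. ∎

## 6. The case k = 3, l ≥ 11, m ≥ 13

**Proposition 8.** If l ≥ 11 and m ≥ 13, then G = G^{3,l,m} is residually finite and (3,l,m) is realizable.

The proof occupies this section.

By Section 5, the local groups embed in G unless (l,m) = (11,13). In that case G is infinite [7]. As 3, 11 and 13 are odd primes, all four generators are conjugate, and a non-trivial kernel on any local group would make G trivial. So the local groups embed in this case too.

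### A C(6) complex

The group Γ = D₁ ∗_{⟨x₁⟩} V ≅ PGL₂(ℤ) acts on the planar cubic tree T, with vertex stabilizer D₁ and edge stabilizer V. The translates of the axes of x₂z and x₃z are the lines that always turn the same way and the zigzag lines. Two distinct lines share at most two edges, and at most one if they are of the same kind.

The kernel K of Γ → G acts freely on T. The two kinds of line project to closed paths of lengths l and m in T/K. Attach an *l-face* or an *m-face* along each of them. (These names refer to the two kinds even when l = m.)

The resulting complex Y is simply connected, and G acts on it properly and cocompactly. Pieces have length at most 2 and faces have length at least 11, so Y satisfies C(6).

We use the following facts about simply connected C(6) complexes (Wise; see [15]). Faces embed. Pairwise intersecting faces have a non-empty connected common intersection. The nerve Z of the covering by faces is systolic.

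Thus two distinct faces of Y that meet do so in a path of one or two edges, and in one edge if they are of the same kind. Moreover:

**(H)** Two neighbours P, Q of a face R meet if and only if P∩R and Q∩R meet.

Let d be the graph distance in Z. For any base face O, systolic complexes have the following two properties [11, §7].

**(S1)** Two adjacent faces at distance n ≥ 1 from O have a common neighbour at distance n−1.

**(S2)** The neighbours of a face that are closer to O are pairwise adjacent.

### Hyperbolicity

By [17], G is hyperbolic provided Z contains no flat, that is, no isometrically embedded equilaterally triangulated plane.

In a flat, each face R has six neighbours forming an induced 6-cycle. By (H), their intersections with R are six arcs whose intersection graph is a 6-cycle. Interval graphs have no induced 6-cycles, so these arcs cover ∂R.

Six arcs cover at most 12 edges, so the flat contains no m-face. All its faces are then l-faces, and the six arcs cover at most 6 edges. This contradicts l ≥ 11. Hence G is hyperbolic.

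### The walls are quasiconvex

Take p = 4 in l-faces and p = m−7 in m-faces. The sides of a chord then have the following lengths.

| | positive side | negative side |
|---|---|---|
| l-face | 4 | l−6 ≥ 5 |
| m-face | m−7 ≥ 6 | 5 |

The short side is positive in one kind of face and negative in the other. This lets the m-faces compensate for sharp turns in the l-faces.

Consider a path of chords c₀, …, cₙ in a wall, without backtracking. Let Rᵢ be the face of cᵢ, and let eᵢ be the edge on which c_{i−1} and cᵢ meet.

**Lemma 9.** For n ≥ 1 we have d(R₀,Rₙ) = n. If Q is a neighbour of Rₙ with d(R₀,Q) = n−1, then either

(a) Q = R_{n−1}, or

(b) Rₙ is an m-face, and Q∩Rₙ is the second edge of the positive side of cₙ, counted from eₙ.

*Proof.* The case n = 1 is clear. Assume the statement for n, and extend the path by c_{n+1}. The arc J = Rₙ∩R_{n+1} consists of e_{n+1} and at most one adjacent edge.

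For Q as in the statement, consider the two gaps between Q∩Rₙ and J in ∂Rₙ. In case (b), the gap within the positive side has at least 6−2−1 = 3 edges, and the other gap has at least 6. In case (a), each gap is a side of cₙ with at most two edges removed. So both gaps have at least 3 edges, with one exception:

(∗) Rₙ is an l-face, the positive side of cₙ is f₁f₂f₃f₄, and Q∩Rₙ = eₙf₁ and J = f₄e_{n+1}.

In all cases the two arcs are disjoint. By (H), R_{n+1} is neither equal nor adjacent to any such Q. By (S1), d(R₀,R_{n+1}) = n+1.

Now let P ≠ Rₙ be a neighbour of R_{n+1} at distance n from R₀. By (S2) it is adjacent to Rₙ, and by (S1) it is adjacent to some Q as above. By (H), the arc P∩Rₙ covers one of the two gaps. Since it has at most two edges, we are in case (∗), and P∩Rₙ = f₂f₃.

Both P and R_{n+1} share two edges with the l-face Rₙ, so both are m-faces. Let g be the third edge at the vertex between f₃ and f₄. Both faces contain g, so P∩R_{n+1} = g. The positive side of c_{n+1} starts at the same vertex of e_{n+1} as that of cₙ, so it begins f₄, g. This is (b). ∎

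Consequently a wall has at most one chord in any face. Also, any two faces met by a wall are joined by a geodesic of Z consisting of such faces. Since Z is quasi-isometric to Y, the walls are quasiconvex.

### The walls separate

Let u and v be vertices of Y, and let S₀, …, Sₙ be a geodesic of Z with u ∈ S₀ and v ∈ Sₙ. We find n−1 walls separating u from v.

Fix 0 < i < n. The arcs I = S_{i−1}∩Sᵢ and J = S_{i+1}∩Sᵢ are disjoint. Let the gaps between them have lengths 1 ≤ g ≤ g′. Put s = 4 if Sᵢ is an l-face, and s = 5 if it is an m-face. Any s consecutive edges of Sᵢ form the short side of a chord.

We choose a chord with I in its short side and J in its long side. Its *margins* are the numbers of edges between J and the two end edges.

- If g ≤ s−1, take as one end edge the edge of the shorter gap next to J. The short side starts with the other g−1 edges of that gap, and contains I. One margin is 0 and the other is at least 3.
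- If g ≥ s, start the short side two edges before I. Together with the end edges, it extends at most three edges beyond I in either direction. Both margins are at least s−3.

In an m-face, therefore, I lies in the negative side and neither margin equals 1. So neither I nor J is an edge as in Lemma 9(b). In either kind of face, neither I nor J contains an end edge.

Let Wᵢ be the wall of this chord. Suppose it has a chord in some Sⱼ with j ≠ i. Apply Lemma 9 to a path in Wᵢ from Sⱼ to Sᵢ. One of S_{i−1}, S_{i+1} is a neighbour of Sᵢ closer to Sⱼ, but it satisfies neither (a) nor (b). This is a contradiction.

So the walls Wᵢ are distinct. Join u to v by successive simple arcs in ∂S₀, …, ∂Sₙ. This path crosses each Wᵢ exactly once, so each Wᵢ separates u from v. The Criterion now proves Proposition 8. ∎

## 7. Proof of the Theorem

Propositions 3, 6, 7 and 8 leave only these triples:

- (3,11,11), (3,11,12) and (3,12,12);
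- (4,l,m) with l ∈ {6,7} and l ≤ m ≤ 11.

The triple (3,12,12) follows from (3,6,12) by (E1) and Lemma 1. The triples (4,6,6) and (4,7,7) are given by (E2). For the rest we have

$$N(3,11,11)=N(3,11,12)=23,$$

$$N(4,6,m)=13,\ 7,\ 17,\ 11,\ 89\qquad(m=7,8,9,10,11),$$

$$N(4,7,m)=7,\ 71,\ 29,\ 43\qquad(m=8,9,10,11).$$

Each of these norms is a prime admissible for all three entries, so Lemma 2 applies. ∎
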